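\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mV}{\mathfrak{V}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Signs on triangles and extreme non-Arens regularity]{Signs on triangles and isometric extreme non-Arens regularity of preduals of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arens product, weakly almost periodic functional, predual, support projection, extremely non-Arens regular, weighted convolution algebra}

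\begin{abstract}
Let $\mA$ be a Banach algebra contained in the predual of a von Neumann algebra. Filali and Galindo proved that, if two triangles of products in $\mA$ are approximated by an orthogonal $\ell^1(\eta)$-set with norms between $K$ and $M$, then $\ell^\infty(\eta)$ embeds in $\mA^*/\W(\mA)$ with distortion at most $M/K$.

We give a short, self-contained proof in which the norm estimates are replaced by a comparison of signs. It shows that the embedding is an isometry, whatever $K$ and $M$ are.

As a consequence, the following algebras are isometrically extremely non-Arens regular for every diagonally bounded weight:
\begin{enumerate}
\item the weighted semigroup algebra of an infinite weakly cancellative semigroup,
\item the weighted measure algebra of an infinite locally compact group.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

A Banach algebra $\mA$ acts on its dual from both sides, by
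\[
\la \phi a,b\ra=\la\phi,ab\ra=\la b.\phi,a\ra\qquad(\phi\in\mA^*,\ a,b\in\mA).
\]
From these actions Arens \cite{arens} built two products on $\mA^{**}$, and $\mA$ is called \emph{Arens regular} if they coincide. The difference between them is detected in $\mA^*$. Writing $\mA_1$ for the closed unit ball, one calls $\phi\in\mA^*$ \emph{weakly almost periodic} if $\phi\mA_1$ is relatively weakly compact (the orbit $\mA_1.\phi$ gives the same notion). These functionals form a closed subspace $\W(\mA)$, and Pym \cite{pym} showed that $\mA$ is Arens regular exactly when $\W(\mA)=\mA^*$.

The size of $\mA^*/\W(\mA)$ is thus a measure of irregularity. In Granirer's terminology \cite{granirer}, $\mA$ is \emph{extremely non-Arens regular} (enAr) if some closed subspace of this quotient can be mapped onto $\mA^*$ by a bounded linear map. Granirer and Hu \cite{granirer,hu} established this property for the Fourier algebra of a non-discrete locally compact group whose local weight is at least its compact covering number. Filali and Galindo \cite{FG} established it for the group algebra of every infinite locally compact group.

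In \cite[Theorem 3.9]{FGtri}, Filali and Galindo traced such results to a common source: an $\ell^1$-base that approximates the products $a_\alpha b_\beta$ of two bounded nets, both above and below the diagonal. In \cite{FGvn} they took $\mA$ inside the predual of a von Neumann algebra, and the base orthogonal, of cardinality $\eta$, with norms in $[K,M]$. Their main theorem \cite[Theorem 3.15]{FGvn} then embeds $\ell^\infty(\eta)$ in $\mA^*/\W(\mA)$ with distortion at most $M/K$.

The purpose of this note is to prove that theorem in a simpler way. The functional that one wants to keep away from $\W(\mA)$ attains its largest values on one triangle, and the opposite values on the other. Any functional too close to it is therefore positive on the first triangle and negative on the second, and this alone rules out weak almost periodicity. Since signs do not depend on the lengths of the vectors, the distortion disappears.

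\section{Outline of the paper}

We work with the quantitative form of Granirer's notion introduced in \cite[Definition 2.1]{FGvn}.

\begin{definition}
The algebra $\mA$ is \emph{$r$-enAr} if $\mA^*$ admits a linear embedding $\mathcal E$ into $\mA^*/\W(\mA)$ whose distortion $\|\mathcal E\|\,\|\mathcal E^{-1}\|$ equals $r$. It is \emph{isometrically enAr} if $\mathcal E$ can be taken to be an isometry.
\end{definition}

Section 3 contains the whole proof, which consists of Lemmas \ref{cofinal} and \ref{sign} and the argument for Theorem \ref{main}. Beyond elementary facts on projections and cardinals, it uses only the Banach--Alaoglu theorem.

Several ingredients are borrowed. The embedding is, up to a regrouping of terms, that of \cite{FGvn}, and the use of disjoint cofinal sets with opposite coefficients on the two triangles comes from \cite{FGtri}. Orthogonal normal states were used earlier, in the study of invariant means, by Chou \cite{chou}. Lemma \ref{cofinal} is due to van Douwen \cite{vanD}, and Lemma \ref{sign} is the easy half of Grothendieck's double limit criterion \cite{groth}, put in terms of inequalities. Both are proved here.

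What changes is the lower bound for the embedding, which is the bulk of the proof in \cite{FGvn}. There one passes to subnets along which iterated limits exist, selects six indices in succession, and carries the resulting errors through an estimate on a difference of two products. We replace this by the pair of inequalities \eqref{signs}. We also dispense with the equivalence relation on pairs of indices and with the lemmas on strong operator sums and on preserved maps \cite[Lemmas 3.14 and 3.11]{FGvn}.

Section 4, on which the proof does not depend, applies the isometric conclusion to weighted convolution algebras.

\section{Triangles, signs and weakly almost periodic functionals}

The following definitions are those of \cite{FGtri,FGvn}. A directed set is a preordered set in which any two elements have an upper bound.

\begin{definition}
For a point $\lambda$ of a directed set $\Lambda$, put $\lambda^+=\{\alpha\in\Lambda:\lambda\prec\alpha\}$. The least of the cardinals $|\lambda^+|$ is the \emph{true cardinality} $\mathrm{tr}|\Lambda|$.
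\end{definition}

\begin{definition}\label{triangles}
Let $A=\{a_\alpha:\alpha\in\Lambda\}$ and $B=\{b_\beta:\beta\in\Lambda\}$ lie in $\mA$. The products $a_\alpha b_\beta$ with $\alpha\prec\beta$ form the \emph{upper triangle} $T^u_{AB}$, and those with $\beta\prec\alpha$ form the \emph{lower triangle} $T^l_{AB}$. Let $X=\{x_{\alpha\beta}\}\subseteq\mA$ be indexed, possibly with repetitions, by a subset of $\Lambda\times\Lambda$.
\begin{enumerate}
\item $X$ \emph{approximates segments in $T^u_{AB}$} if, for each $\alpha$, the element $x_{\alpha\beta}$ is defined for all large $\beta$ and $\lim_\beta\|x_{\alpha\beta}-a_\alpha b_\beta\|=0$.
\item $X$ \emph{approximates segments in $T^l_{AB}$} if, for each $\beta$, the element $x_{\alpha\beta}$ is defined for all large $\alpha$ and $\lim_\alpha\|x_{\alpha\beta}-a_\alpha b_\beta\|=0$.
\item $X$ is \emph{vertically injective} if the element $x_{\alpha\beta}$ determines $\beta$, and \emph{horizontally injective} if it determines $\alpha$.
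\end{enumerate}
\end{definition}

\begin{remark}
In \cite[Definition 3.6]{FGvn} the index sets are also required to be horizontally or vertically cofinal. We ask of them only what is needed for the limits in (1) and (2) to make sense.
\end{remark}

\begin{definition}
Let $\mV$ be a von Neumann algebra. The \emph{support} $S(x)$ of a positive $x\in\mV_*$ is the least projection $P\in\mV$ with $\la P,x\ra=\|x\|$. A set of $\eta$ positive elements of $\mV_*$ is an \emph{orthogonal $\ell^1(\eta)$-set with constant $K>0$ and bound $M$} if distinct members have orthogonal supports and all norms lie in $[K,M]$.
\end{definition}

For a positive $x\in\mV_*$ and a projection $P\in\mV$,
\begin{equation}\label{support}
\la P,x\ra=\|x\|\ \text{ if } P\ge S(x),\qquad \la P,x\ra=0\ \text{ if } PS(x)=0 .
\end{equation}
The first statement holds because $S(x)\le P\le I$ and $x$ is positive. The second is the first applied to $I-P$.

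\subsection{An auxiliary lemma}

\begin{lemma}[van Douwen]\label{cofinal}
A directed set $\Lambda$ of infinite true cardinality $\eta$ contains pairwise disjoint cofinal subsets $\Lambda_\xi$, $\xi<\eta$.
\end{lemma}

\begin{proof}
Take $C=\lambda_0^+$ with $|C|=\eta$. It is cofinal, as $\Lambda$ is directed and every $\lambda^+$ is infinite. List $C\times\eta$ in order type $\eta$ and, going through the list, pick a point $t(\lambda,\xi)\in\lambda^+$ not picked before. This is possible because $|\lambda^+|\ge\eta$, while fewer than $\eta$ points have been used. Put $\Lambda_\xi=\{t(\lambda,\xi):\lambda\in C\}$.
\end{proof}

\subsection{Weak almost periodicity}

\begin{lemma}\label{sign}
Let $(a_\alpha)$ and $(b_\beta)$ be bounded nets in $\mA$, let $\phi\in\mA^*$ and let $c>0$. Suppose that
\begin{align*}
\liminf_\beta\,\re\la\phi,a_\alpha b_\beta\ra&\ge c&&\text{for each }\alpha,\\
\limsup_\alpha\,\re\la\phi,a_\alpha b_\beta\ra&\le -c&&\text{for each }\beta.
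\end{align*}
Then $\phi\notin\W(\mA)$.
\end{lemma}

\begin{proof}
Otherwise $(\phi a_\alpha)$ has a weak cluster point $g\in\mA^*$. Let $\Psi\in\mA^{**}$ be a weak$^*$ cluster point of $(b_\beta)$. The first hypothesis gives $\re\la\Psi,\phi a_\alpha\ra\ge c$ for each $\alpha$, hence $\re\la\Psi,g\ra\ge c$. The second gives $\re\la g,b_\beta\ra\le-c$ for each $\beta$, hence $\re\la\Psi,g\ra\le-c$, a contradiction.
\end{proof}

The next theorem has the hypotheses of \cite[Theorem 3.15]{FGvn}. As there, $\mA$ carries the norm of $\mV_*$.

\begin{theorem}\label{main}
Let the Banach algebra $\mA$ be a subalgebra of the predual $\mV_*$ of a von Neumann algebra. Let $\Lambda$ be a directed set of infinite true cardinality $\eta$, and let $A$ and $B$ be bounded subsets of $\mA$ indexed by $\Lambda$. Assume that $X_1,X_2\subseteq\mA$ are disjoint and that
\begin{enumerate}
\item $X_1$ approximates segments in $T^u_{AB}$, and $X_2$ in $T^l_{AB}$;
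\item $X_1\cup X_2$ is an orthogonal $\ell^1(\eta)$-set with constant $K$ and bound $M$;
\item $X_1$ is vertically and $X_2$ horizontally injective.
\end{enumerate}
Then there is a linear isometry $\mathcal E\colon\ell^\infty(\eta)\to\mA^*/\W(\mA)$. In particular, its distortion is at most $M/K$.
\end{theorem}

\begin{proof}
Write $X_1=\{x_{\alpha\beta}\}$ and $X_2=\{y_{\alpha\beta}\}$; statements about these elements refer to the indices for which they are defined. With the sets $\Lambda_\xi$ of Lemma \ref{cofinal}, form the projections
\[
P_\xi=\bigvee_{\alpha,\beta\in\Lambda_\xi}S(x_{\alpha\beta}),\qquad
Q_\xi=\bigvee_{\alpha,\beta\in\Lambda_\xi}S(y_{\alpha\beta})\qquad(\xi<\eta).
\]
By (3) and $X_1\cap X_2=\varnothing$, no element of $X_1\cup X_2$ occurs in two of these suprema. By (2), all the $P_\xi$ and $Q_\xi$ are therefore mutually orthogonal. A finite sum $\sum u_\xi(P_\xi-Q_\xi)$ with $|u_\xi|=1$ then has norm at most $1$, and choosing the $u_\xi$ suitably gives $\sum_\xi|\la P_\xi-Q_\xi,a\ra|\le\|a\|$ for each $a\in\mA$. So
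\[
\la\T\bv,a\ra=\sum_{\xi<\eta}z_\xi\la P_\xi-Q_\xi,a\ra\qquad(\bv=(z_\xi)\in\ell^\infty(\eta),\ a\in\mA)
\]
defines a linear contraction $\T\colon\ell^\infty(\eta)\to\mA^*$. By \eqref{support},
\begin{equation}\label{peak}
\la\T\bv,x_{\alpha\beta}\ra=z_\xi\|x_{\alpha\beta}\|,\qquad
\la\T\bv,y_{\alpha\beta}\ra=-z_\xi\|y_{\alpha\beta}\|\qquad(\alpha,\beta\in\Lambda_\xi).
\end{equation}

Suppose that $\phi\in\mA^*$ satisfies $\|\T\bv-\phi\|<\|\bv\|_\infty$, and pick $\xi$ with $\delta=|z_\xi|-\|\T\bv-\phi\|>0$. Multiplying $\bv$ and $\phi$ by the same scalar of modulus one, we may take $z_\xi>0$. For $\alpha,\beta\in\Lambda_\xi$, \eqref{peak} now gives
\begin{equation}\label{signs}
\re\la\phi,x_{\alpha\beta}\ra\ge\delta\|x_{\alpha\beta}\|\ge\delta K,\qquad
\re\la\phi,y_{\alpha\beta}\ra\le-\delta\|y_{\alpha\beta}\|\le-\delta K.
\end{equation}
The approximations in (1) remain valid along the cofinal set $\Lambda_\xi$. Hence Lemma \ref{sign} applies to $(a_\alpha)_{\alpha\in\Lambda_\xi}$ and $(b_\beta)_{\beta\in\Lambda_\xi}$ with $c=\delta K$, and $\phi\notin\W(\mA)$.

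We have shown that
\[
\|\bv\|_\infty\le\operatorname{dist}\bigl(\T\bv,\W(\mA)\bigr)\le\|\T\bv\|\le\|\bv\|_\infty ,
\]
so $\mathcal E\bv=\T\bv+\W(\mA)$ is an isometry.
\end{proof}

The usual embedding of a dual space in $\ell^\infty(\eta)$ now sharpens \cite[Corollary 3.17]{FGvn}. We write $d(\mA)$ for the density character of $\mA$.

\begin{corollary}\label{enar}
If, in Theorem \ref{main}, $d(\mA)\le\eta$, then $\mA$ is isometrically enAr.
\end{corollary}

\begin{proof}
Let $\{e_\xi:\xi<\eta\}$ be dense in $\mA_1$. Compose $\mathcal E$ with the isometry $\phi\mapsto(\la\phi,e_\xi\ra)_{\xi<\eta}$ of $\mA^*$ into $\ell^\infty(\eta)$.
\end{proof}

\begin{remarks}\label{rems}\leavevmode
\begin{enumerate}
\item[(i)] The proof uses less than was assumed. The bound $M$ does not appear, and orthogonality is needed only between the suprema. Theorem \ref{main} and Corollary \ref{enar} thus hold with (2) and (3) replaced by the following: the $x_{\alpha\beta}$ and $y_{\alpha\beta}$ are positive, with norms at least $K>0$; every $S(x_{\alpha\beta})$ is orthogonal to every $S(y_{\alpha'\beta'})$; and
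\[
S(x_{\alpha\beta})S(x_{\alpha'\beta'})=0=S(y_{\alpha\beta})S(y_{\alpha'\beta'})
\quad\text{if }\alpha\ne\alpha'\text{ and }\beta\ne\beta'.
\]
In particular, either kind of injectivity will do for either set.
\item[(ii)] One may also let $\mA$ carry a norm larger than that of $\mV_*$, with $K\le\|x\|_{\mV_*}\le\|x\|_{\mA}\le M$ on $X_1\cup X_2$. Then $\T$ is still a contraction, and the outer inequalities of \eqref{signs} hold with $\delta K$ replaced by $Kz_\xi-M\|\T\bv-\phi\|$. The same proof gives distortion at most $M/K$.
\end{enumerate}
\end{remarks}

\section{Isometric extreme non-Arens regularity of weighted convolution algebras}

A \emph{diagonally bounded weight} on a semigroup $S$ is a function $w\colon S\to(0,\infty)$, continuous if $S$ has a topology, for which there is a constant $c$ with
\[
w(st)\le w(s)w(t)\le c\,w(st)\qquad(s,t\in S).
\]
The two algebras below are shown in \cite[Theorems 4.3 and 4.9]{FGvn} to be $r$-enAr for some $r\le c$. We obtain $r=1$.

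\subsection{Weighted semigroup algebras}

The convolution algebra $\ell^1(S,w)$ has norm $\|f\|=\sum_s|f(s)|w(s)$. The map $f\mapsto wf$ identifies it isometrically with the predual of $\ell^\infty(S)$, and point masses at distinct points are then positive with orthogonal supports. The semigroup $S$ is \emph{weakly cancellative} if each of the equations $su=t$ and $us=t$ has only finitely many solutions $u$, for all $s,t\in S$.

\begin{theorem}\label{semigroup}
For an infinite, discrete, weakly cancellative semigroup $S$ and a diagonally bounded weight $w$, the algebra $\ell^1(S,w)$ is isometrically enAr.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the initial ordinal $\eta=|S|$, so that $\mathrm{tr}|\Lambda|=\eta=d(\ell^1(S,w))$. By recursion on $\gamma<\eta$, choose first $s_\gamma$ and then $t_\gamma$ in $S$ with
\begin{align*}
s_\gamma t_\beta&\notin\{s_{\alpha'}t_{\beta'}:\alpha'<\gamma,\ \beta'<\gamma\}&&\text{for all }\beta<\gamma,\\
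s_\alpha t_\gamma&\notin\{s_{\alpha'}t_{\beta'}:\alpha'\le\gamma,\ \beta'<\gamma\}&&\text{for all }\alpha<\gamma.
\end{align*}
Each condition excludes a union of fewer than $\eta$ finite sets, so the choice is possible. By construction, no product $s_\alpha t_\beta$ with $\alpha<\beta$ equals one with $\beta<\alpha$. A product of the first kind determines $\beta$, and one of the second kind determines $\alpha$.

Take the unit vectors $a_\alpha=\delta_{s_\alpha}/w(s_\alpha)$ and $b_\beta=\delta_{t_\beta}/w(t_\beta)$. Put $x_{\alpha\beta}=a_\alpha*b_\beta$ for $\alpha<\beta$, and $y_{\alpha\beta}=a_\alpha*b_\beta$ for $\beta<\alpha$. These are positive multiples of $\delta_{s_\alpha t_\beta}$ of norm at least $1/c$. Corollary \ref{enar} applies, in the form given in Remarks \ref{rems}(i).
\end{proof}

\subsection{Weighted measure algebras}

For a locally compact group $G$, let $M(G,w)$ be the convolution algebra of Radon measures $\mu$ with $\|\mu\|=\int w\,d|\mu|<\infty$. The map $\mu\mapsto w\mu$ identifies it isometrically with $M(G)$, the predual of $C_0(G)^{**}$.

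\begin{theorem}
For an infinite locally compact group $G$ and a diagonally bounded weight $w$, the algebra $M(G,w)$ is isometrically enAr.
\end{theorem}

\begin{proof}
Point masses at distinct points again have orthogonal supports, and $d(M(G))=|G|$ by \cite[Theorem 5.5]{HN}, as in the proof of \cite[Theorem 4.9]{FGvn}. The proof of Theorem \ref{semigroup} can therefore be repeated with $S=G$.
\end{proof}

\end{document}
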